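\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\cantor}{\{0,1\}^{\NN}}
\newcommand{\uhr}[1]{\!\upharpoonright_{#1}}
\newcommand{\ML}{Martin-L\"of}
\newcommand{\lep}{\le^+}
\newcommand{\gep}{\ge^+}
\newcommand{\Halt}{{\emptyset'}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\n}{\noindent}

\begin{document}
\title{Short proofs on the initial segment complexity of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Nies and Stephan on the initial segment complexity of probability measures on Cantor space. They showed that a measure whose plain complexity is infinitely often maximal is concentrated on the \ML\ random sequences, whereas the Levin-Schnorr criterion for measures is neither necessary nor sufficient for this property.

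We obtain the first result by concatenating descriptions and applying Fatou's lemma. The same argument shows that the measure is concentrated on the 2-random sequences, which answers a question of theirs. The substantial part of the second result is the existence of a random $X$ and a non-random $Y$ such that $K(X\uhr n)+K(Y\uhr n)\ge 2n-O(1)$. We show that for suitable $X$ one can simply take the leftmost $Y$ that satisfies this inequality for all $n$, with no constant term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\n By the Levin-Schnorr theorem, one can tell whether a bit sequence is random in the sense of \ML\ \cite{ML66} from the prefix-free complexity of its initial segments. Nies and Stephan \cite{NS} asked what remains of this connection when the sequence is replaced by a probability measure $\mu$ on Cantor space. The role of randomness is then played by \ML\ absolute continuity, which says that $\mu$-almost every sequence is ML-random. The role of initial segment complexity is played by $C(\mu\uhr n)$ and $K(\mu\uhr n)$, the expected plain and prefix-free complexity of the first $n$ bits.

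Their answer has a positive half \cite[Theorem 3.6]{NS} and a negative half \cite[Example 4.1 and Theorem 4.2]{NS}. We prove both in full. Beyond the basic properties of $C$ and $K$, the only result from algorithmic randomness that we need for this is the classical Levin-Schnorr theorem.

\smallskip
\n\emph{Maximal growth.} The positive half states that $\mu$ is ML absolutely continuous if $C(\mu\uhr n)\ge n-O(1)$ for infinitely many $n$. The proof in \cite{NS} takes a test that $\mu$ fails, truncates its components at each length, builds a machine that compresses the strings in the truncations, and balances the level of the test against the mass it captures. In Section~\ref{s:growth} we avoid these steps by looking at one sequence at a time. Along a non-random $Z$ the quantity $n-C(Z\uhr n)$ tends to infinity; this observation goes back to \ML\ \cite{ML71}, and we reprove it in two lines. Fatou's lemma then gives the theorem.

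Nies and Stephan ask whether the conclusion holds relative to the halting problem. In our proof this only requires exchanging the concatenation machine for a variant due to Nies, Stephan and Terwijn \cite{NST}. So the answer is yes.

\smallskip
\n\emph{Failure of the Levin-Schnorr theorem.} An easy example shows that ML absolute continuity does not imply $K(\mu\uhr n)\ge n-O(1)$. To refute the converse, one needs an ML-random $X$ and a non-ML-random $Y$ with
\[K(X\uhr n)+K(Y\uhr n)\ge 2n-O(1).\]
The construction in \cite{NS} uses a low ML-random set, a movable marker construction of a Dekker deficiency set, an oscillation theorem of Miller and Yu \cite{MY11}, and the insertion of zeros into a second random sequence.

A shorter derivation is possible from earlier results. Chaitin \cite{Ch87} proved that $K(X\uhr n)-n\to\infty$ for each ML-random $X$. The ``no-gap'' theorem of Bienvenu and Downey \cite[Theorem 3.5]{BD} (also see \cite[Theorem 3.1]{BDNM}) provides, for each function $h$ tending to infinity, a non-ML-random $Y$ with $K(Y\uhr n)\ge n-h(n)-O(1)$. However, this moves the difficulty into the no-gap theorem. Its proof codes $h$ into a random sequence by the Ku\v cera-G\'acs theorem, inserts zeros at positions delayed by the running time of the decoding, and recovers these positions by a selection rule.

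In Section~\ref{s:LS} we show that no coding or insertion is needed: the leftmost $Y$ such that $K(Y\uhr n)\ge n-h(n)$ for all $n$ is never ML-random. The proof takes a few lines, and uses a single test that does not depend on $h$. We have not seen this argument in the literature. We note that Bienvenu and Downey obtain more than is needed here, namely that their sequence is not Church stochastic; we make no such claim for ours.

\smallskip
For background we refer to the books of Downey and Hirschfeldt \cite{DH} and Nies \cite{Nies}.

\section{Measures, tests and complexity}\label{s:prelim}

\n In this section we fix notation and recall the definitions from \cite{NS}. All measures are Borel probability measures on $\cantor$. The uniform measure is denoted $\lambda$, and the Dirac measure at $Z$ is denoted $\delta_Z$. We write $Z\uhr n$ for the prefix of $Z$ of length $n$, and $[\sigma]$ for the set of sequences extending the string $\sigma$. The symbols $\lep$ and $\gep$ stand for inequalities up to an additive constant. Each nonempty closed subset of $\cantor$ has a \emph{leftmost}, that is, lexicographically least, element.

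We fix a universal prefix-free machine $U$, which defines $K$. We use Kraft's inequality $\sum_x 2^{-K(x)}\le 1$, and the bounds $C(x)\lep n$, $K(x)\lep n+2\log n$ and $K(0^n)\lep 2\log n$, where $n=|x|>0$.

An \emph{ML-test} is a sequence $\seq{G_m}_{m\in\NN}$ of uniformly effectively open sets with $\lambda G_m\le 2^{-m}$. A sequence is \emph{ML-random} if it lies outside $\bigcap_m G_m$ for every such test. The sets
\[\RR_b=\{Z\colon \exists n\,[K(Z\uhr n)<n-b]\}\]
are uniformly effectively open. If $K(x)<|x|-b$ then $2^{-|x|}\le 2^{-b-1}2^{-K(x)}$. So by Kraft's inequality,
\begin{equation}\label{eq:Rb}
\lambda \RR_b\le 2^{-b-1}.
\end{equation}

\begin{theorem}[Levin \cite{Levin}, Schnorr \cite{Schnorr}; see {\cite[Theorem 3.2.9]{Nies}}]\label{thm:LS}
A sequence $Z$ is ML-random if and only if $\sup_n\,(n-K(Z\uhr n))<\infty$.
\end{theorem}

\n One implication follows from \eqref{eq:Rb}. The other is the usual application of the Kraft-Chaitin theorem: given a test $\seq{G_m}$, for each $m\ge1$ one enumerates $G_{2m}$ as a disjoint union of cylinders $[\sigma]$, and requests a description of length $|\sigma|-m$ for each such $\sigma$. The total weight is at most $\sum_{m\ge 1}2^{-m}=1$.

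\begin{definition}[\cite{NS}]
Let $\mu$ be a measure.

(a) $\mu$ is \emph{ML absolutely continuous} (ML-a.c.) if $\inf_m\mu(G_m)=0$ for every ML-test $\seq{G_m}$.

(b) $C(\mu\uhr n)=\int C(Z\uhr n)\,d\mu(Z)$ and $K(\mu\uhr n)=\int K(Z\uhr n)\,d\mu(Z)$.

(c) $\mu$ is \emph{Kolmogorov random} if for some $r$ there are infinitely many $n$ with $C(\mu\uhr n)\ge n-r$.
\end{definition}

\n The following restatement of (a) is noted in \cite{NS}.

\begin{fact}\label{fa:ae}
A measure $\mu$ is ML-a.c.\ if and only if $\mu$-almost every sequence is ML-random.
\end{fact}

\begin{proof}
If $\mu$ is ML-a.c., then $\bigcap_b\RR_b$, the set of non-ML-random sequences, is $\mu$-null. Conversely, given an ML-test $\seq{G_m}$, the sets $H_m=\bigcup_{k>m}G_k$ form a decreasing ML-test. If its intersection is $\mu$-null, then $\mu(G_{m+1})\le\mu(H_m)\to0$.
\end{proof}

\section{Maximal growth forces ML absolute continuity}\label{s:growth}

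\n We begin with the positive half of the result.

\begin{theorem}[{\cite[Theorem 3.6]{NS}}]\label{thm:A}
Every Kolmogorov random measure $\mu$ is ML absolutely continuous.
\end{theorem}

\begin{proof}
Since the domain of $U$ is prefix-free, the map $p\tau\mapsto U(p)\tau$ is a well-defined plain machine. So there is a constant $c$ such that for all strings $\sigma,\tau$,
\[C(\sigma\tau)\le K(\sigma)+|\tau|+c\qquad\text{and}\qquad C(\tau)\le|\tau|+c.\]
Let $f_n(Z)=n+c-C(Z\uhr n)$. These inequalities say that
\[f_n(Z)\ge m-K(Z\uhr m)\ \text{ for all } m\le n,\qquad\text{and}\qquad f_n(Z)\ge0.\]
By Theorem~\ref{thm:LS}, it follows that $f_n(Z)\to\infty$ whenever $Z$ is not ML-random. On the other hand, Fatou's lemma and the hypothesis yield
\begin{equation}\label{eq:Fatou}
\int\liminf_n f_n\,d\mu\ \le\ \liminf_n\,\bigl(n+c-C(\mu\uhr n)\bigr)\ <\ \infty.
\end{equation}
Hence $\mu$-almost every $Z$ is ML-random.
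\end{proof}

\n A sequence is \emph{2-random} if it is ML-random relative to the halting problem $\Halt$. We next answer the question at the end of \cite[Section 3]{NS}. The machine in the proof is the one used in \cite{NST} to show that Kolmogorov random sequences are 2-random.

\begin{theorem}\label{thm:A2}
If $\mu$ is Kolmogorov random, then $\mu$-almost every sequence is 2-random. Thus $\mu$ is ML absolutely continuous relative to $\Halt$.
\end{theorem}

\begin{proof}
View $U$ as a universal oracle machine that is prefix-free for each oracle. Let $\emptyset'_t$ be the finite set of numbers enumerated into $\Halt$ by stage $t$. Consider the plain machine
\[p\tau\mapsto U^{\emptyset'_t}(p)\,\tau,\qquad\text{where } t=|p\tau|,\]
and let $c$ be its coding constant, increased if necessary so that $f_n\ge 0$.

If $U^{\Halt}(p)=\sigma$, then $U^{\emptyset'_t}(p)=\sigma$ for all large $t$, because the computation makes only finitely many queries. So for each $\sigma$ we have $C(\sigma\tau)\le K^{\Halt}(\sigma)+|\tau|+c$ for all sufficiently long $\tau$. Therefore
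\begin{equation}\label{eq:def}
\liminf_n f_n(Z)\ \ge\ \sup_m\,\bigl(m-K^{\Halt}(Z\uhr m)\bigr).
\end{equation}
By \eqref{eq:Fatou}, the right hand side is finite for $\mu$-almost every $Z$. Now apply Theorem~\ref{thm:LS} and Fact~\ref{fa:ae} relative to $\Halt$.
\end{proof}

\section{The Levin-Schnorr criterion for measures is neither necessary nor sufficient}\label{s:LS}

\n The criterion in question is $K(\mu\uhr n)\gep n$. That it is not necessary for being ML-a.c.\ already has a simple proof in \cite{NS}. For completeness we include that example, with slightly different parameters.

\begin{example}[{\cite[Example 4.1]{NS}}]\label{ex:slow}
Some ML-a.c.\ measure $\mu$ satisfies $K(\mu\uhr n)\lep n-n^\theta$ for every $\theta\in(0,1)$.
\end{example}

\begin{proof}
Let $Z$ be ML-random. For $k\ge1$, give mass $1/(k(k+1))$ to the ML-random sequence $0^{2^k}Z$. The resulting measure $\mu$ is ML-a.c.\ by Fact~\ref{fa:ae}. For $n\ge2$ we have $\mu[0^n]\ge1/\lceil\log n\rceil$, and hence
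\[K(\mu\uhr n)\ \lep\ n-n/\lceil\log n\rceil+2\log n\ \lep\ n-n^\theta.\qedhere\]
\end{proof}

\n If $Z$ is chosen 2-random, the example also refutes the converse of Theorem~\ref{thm:A2}, since $C\lep K$.

\smallskip
\n\emph{Leftmost sequences are not random.} We turn to sufficiency. The next proposition is the main step. Informally, whenever the leftmost sequence in the class takes a $1$, all the sequences that take a $0$ there must have been excluded for being compressible. A test can detect this at the cost of doubling its measure.

\begin{proposition}\label{pr:left}
Let $h\colon\NN\to\NN$ be any function such that $\lim_n h(n)=\infty$. Then
\[\PP=\{Z\colon\forall n\,[K(Z\uhr n)\ge n-h(n)]\}\]
has a leftmost element $Y$, and $Y$ is not ML-random.
\end{proposition}

\begin{proof}
The class $\PP$ is closed, and by \eqref{eq:Rb} it is nonempty because it contains the complement of $\RR_0$. So $Y$ exists. We may assume that $Y$ has infinitely many $1$s, for otherwise it is computable and hence not ML-random. Let
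\[G_b=\bigcup\{[\sigma]\colon[\sigma0]\subseteq\RR_b\}.\]
By compactness the condition $[\sigma0]\subseteq\RR_b$ is recursively enumerable in $\sigma$ and $b$. The cylinders $[\sigma]$ of the prefix-minimal strings satisfying it partition $G_b$, and at least half of each lies in $\RR_b$. So $\lambda G_b\le2\lambda\RR_b\le2^{-b}$, and $\seq{G_b}$ is an ML-test.

Given $b$, choose a prefix $\sigma1$ of $Y$ so long that $h(n)\ge b$ for all $n>|\sigma|$. Each $Z\in[\sigma0]$ lies to the left of $Y$, so $K(Z\uhr n)<n-h(n)$ for some $n$. Since $Z$ agrees with $Y\in\PP$ on the first $|\sigma|$ bits, we have $n>|\sigma|$, and therefore $Z\in\RR_b$. Thus $[\sigma0]\subseteq\RR_b$, and so $Y\in G_b$. As $b$ was arbitrary, $Y$ is not ML-random.
\end{proof}

\n Enlarging an open set by a constant factor in order to capture a point next to it is a familiar device. It occurs in the work of Ku\v cera and Slaman \cite{KS} on left-r.e.\ reals, and in the porosity arguments of Bienvenu, H\"olzl, Miller and Nies \cite{BHMN}.

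We now obtain \cite[Theorem 4.2]{NS}, with the additive constant removed. The sum used to choose $X$ is the integrable test of G\'acs \cite{Gacs}, also known from the ample excess lemma of Miller and Yu \cite{MY08}; we only need to compute its integral.

\begin{theorem}\label{thm:B}
There exist an ML-random $X$ and a non-ML-random $Y$ such that $K(X\uhr n)+K(Y\uhr n)\ge2n$ for every $n$. Consequently, the measure $\mu=(\delta_X+\delta_Y)/2$ satisfies $K(\mu\uhr n)\ge n$ for every $n$, but is not ML-a.c.
\end{theorem}

\begin{proof}
Since
\[\int\sum_n2^{\,n-K(Z\uhr n)}\,d\lambda(Z)=\sum_x2^{-K(x)}\le1,\]
some $X$ satisfies $\sum_n2^{\,n-K(X\uhr n)}\le1$. Then $h(n)=K(X\uhr n)-n$ is nonnegative and tends to infinity. In particular, $X$ is ML-random by Theorem~\ref{thm:LS}. Proposition~\ref{pr:left} yields a non-ML-random $Y$ such that $K(Y\uhr n)\ge n-h(n)=2n-K(X\uhr n)$ for every $n$. The statement about $\mu$ follows from Fact~\ref{fa:ae}.
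\end{proof}

\n If an additive constant is allowed, any ML-random $X$ will do. By Chaitin's theorem quoted in the introduction, Proposition~\ref{pr:left} applies to the function $h(n)=\max(0,K(X\uhr n)-n)$.

\section{Conclusions and open questions}

\n Both halves of the result of Nies and Stephan reduce to short arguments about individual sequences. For the positive half, a dip in the prefix-free complexity of one prefix persists in the plain complexity of all longer prefixes, so Fatou's lemma applies. For the negative half, any slack in the Levin-Schnorr bound that tends to infinity makes the leftmost sequence obeying the bound non-random.

Our proof of Theorem~\ref{thm:A2} gives some quantitative information. Let $d(Z)$ be the right hand side of \eqref{eq:def}, the randomness deficiency of $Z$ relative to $\Halt$. By \eqref{eq:Fatou} and \eqref{eq:def}, each measure $\mu$ satisfies
\[\int d(Z)\,d\mu(Z)\ \lep\ \liminf_n\,\bigl(n-C(\mu\uhr n)\bigr),\]
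with a constant independent of $\mu$. For Dirac measures, Miller \cite{Miller} proved that the two sides agree up to a constant; see Bauwens \cite{Bauwens} for a simpler proof. Our method says nothing about the reverse inequality for other measures.

\begin{question}
If $\int d(Z)\,d\mu(Z)<\infty$, must $\mu$ be Kolmogorov random?
\end{question}

\n For measures with two atoms this amounts to a question in \cite{NS}: whether any two 2-random sequences have infinitely many common lengths at which both are $C$-incompressible up to a constant.

\end{document}
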